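\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ssup}{ssup}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[The reaping number at inaccessible cardinals]{On the strength of a small reaping number at inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $\kappa$ is strongly inaccessible and $\mathfrak{r}_\kappa<2^\kappa$, then $\kappa$ is a limit of measurable cardinals in an inner model.
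Ben-Neria and Garti forced this inequality at a weakly compact cardinal from $o(\kappa)=\kappa^{+3}$, and left open the problem of a lower bound.
Our result shows that their hypothesis cannot be reduced to weak compactness, or even to a measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Separating the reaping number $\mathfrak{r}_\kappa$ from $2^\kappa$ at a strongly inaccessible cardinal $\kappa$ has so far always involved large cardinals.
The first models came from huge and supercompact cardinals, see \cite{BFFM,GiSh}.
Ben-Neria and Garti \cite{BG} obtained $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$ at a weakly compact cardinal from $o(\kappa)=\kappa^{+3}$.
They also treated measurable $\kappa$, where the hypothesis was later weakened by Benhamou and Goldberg \cite{BeGo}.

It is asked in \cite{BG} how much of this strength is necessary.
If $\kappa$ is measurable, then the failure of GCH at $\kappa$ already provides a lower bound.
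At an inaccessible or a weakly compact cardinal the failure of GCH costs nothing, and to our knowledge no lower bound beyond the existence of $\kappa$ itself was known.
The purpose of this paper is to provide one.

\begin{theorem}\label{main}
Let $\kappa$ be strongly inaccessible, and assume that $\mathfrak{r}_\kappa<2^\kappa$.
Then there is an inner model in which $\kappa$ is a limit of measurable cardinals.
\end{theorem}

Nothing is assumed about the values of $\mathfrak{r}_\kappa$ and $2^\kappa$, and $\kappa$ need not be weakly compact or Mahlo.
Strong inaccessibility cannot be replaced by regularity, since Raghavan and Shelah \cite{RS2} force $\mathfrak{u}_\kappa<2^\kappa$ at a regular $\kappa=2^{\aleph_0}$ from one measurable cardinal.
Our bound does not meet the upper bound of \cite{BG}, so we do not determine the exact consistency strength.

The paper is organized as follows.
Section 2 draws three ZFC consequences from $\mathfrak{r}_\kappa<2^\kappa$.
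The basic one says that if a short list of ordinals is attached to every $\nu<\kappa$, then some ordinal is omitted along a member of the reaping family.
Section 3 collects what we need about the core model $K$.
In Section 4 we produce sequences $s_\nu$ which lie outside certain hulls containing all their initial segments.
In Section 5 we decode a mouse from $s_\nu$, and use it to define lists which omit nothing.

The decoding rests on a known idea: the suprema of an internally approachable structure are computed by hulls of a single collapsing structure.
This idea appears in the work on mutual stationarity of Foreman and Magidor \cite{FM} and Koepke and Welch \cite{KW}, and in the tree-like scales of Donder, Jensen and Stanley \cite{DJS} and Adolf and Ben-Neria \cite{AB}.
Lemma \ref{tree} is in the style of the partition theorems of Rubin and Shelah \cite{RuSh}.
The induction in Lemma \ref{dich} imitates the classical passage from decomposability to regularity of ultrafilters.

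Our notation is standard.
We write $\ssup X$ for $\sup\{\alpha+1:\alpha\in X\}$, and for subsets of $\kappa$ we let $\min\varnothing=\kappa$.
The product $\kappa\cdot\theta$ is an ordinal product.
For fine structure we follow \cite{Ze}.

\section{Lists and predictors}

\begin{definition} Reaping families and lists.
\begin{enumerate}
\item[$(\aleph)$] $\mathscr{R}\subseteq[\kappa]^\kappa$ is a reaping family iff every function from $\kappa$ to $2$ is constant on a final segment of some member of $\mathscr{R}$. The least size of such a family is $\mathfrak{r}_\kappa$.
\item[$(\beth)$] A $\tau$-list is a sequence $(L_\nu:\nu<\kappa)$ of subsets of $\kappa$, each of size at most $\tau$.
\item[$(\gimel)$] $B\in[\kappa]^\kappa$ is sparse for $(L_\nu:\nu<\kappa)$ above $\alpha$ iff $L_{\nu'}\cap(\alpha,\nu]=\varnothing$ whenever $\nu<\nu'$ are in $B$.
\end{enumerate}
\end{definition}

From now on $\kappa$ is strongly inaccessible and $\lambda=\mathfrak{r}_\kappa<2^\kappa$.
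By Raghavan and Shelah \cite{RS1}, $\mathfrak{d}_\kappa\leq\mathfrak{r}_\kappa$ for every regular $\kappa\geq\beth_\omega$, so $\kappa<\mathfrak{d}_\kappa\leq\lambda$.
We fix a reaping family $\mathscr{R}$ of size $\lambda$ which is closed under taking final segments.

\begin{lemma}\label{cones}
Let $\tau<\kappa$ be an infinite cardinal.
Let $\mathscr{G}$ be a family of at most $\tau$ sets, each of which is a subset of size $\tau^+$ of ${}^\xi2$ for some $\xi<\kappa$.
Then there is $c:{}^\kappa2\to2$ such that for all $g\in\mathscr{G}$ and $k<2$, some $t\in g$ has all its extensions in ${}^\kappa2$ colored $k$.
\end{lemma}

\begin{proof}
List the members of $\mathscr{G}$, each one twice, as $g_j\subseteq{}^{\xi_j}2$ with $\xi_j$ nondecreasing.
It suffices to choose pairwise incomparable $t_j\in g_j$.

Let $\zeta_j$ be the least of the ordinals $\xi_l\leq\xi_j$ for which $\{t\res\xi_l:t\in g_j\}$ has size $\tau^+$.
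Shrink $g_j$, keeping its size, so that restriction to $\zeta_j$ is one-to-one on it.
The set $Z$ of all $t\res\xi_l$, where $t\in g_j$ and $\xi_l<\zeta_j$ for some $j$ and $l$, has size at most $\tau$.
If $l<j$ and $t_l\in g_l\setminus Z$, then $t_l$ has no extension in $g_j$ when $\xi_l<\zeta_j$, and at most one otherwise.
So we can recursively choose $t_j\in g_j\setminus Z$ which extends no earlier $t_l$.
\end{proof}

\begin{lemma}\label{omit}
If $\tau<\kappa$ and $(L_\nu:\nu<\kappa)$ is a $\tau$-list, then there are $A\in\mathscr{R}$ and $t<\kappa$ such that $t\notin\bigcup_{\nu\in A}L_\nu$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is an infinite cardinal.
Let $(g_t:t<\kappa)$ enumerate all subsets of size $\tau^+$ of the sets ${}^\xi2$, $\xi<\kappa$.
Let $c_\nu$ be given by Lemma \ref{cones} for $\{g_t:t\in L_\nu\}$.
For every $y\in{}^\kappa2$, the function $\nu\mapsto c_\nu(y)$ is constant on a member of $\mathscr{R}$.
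As $\lambda<2^\kappa$, there are $A\in\mathscr{R}$, $k<2$ and $Y\subseteq{}^\kappa2$ of size $\tau^+$ such that $c_\nu(y)=k$ for all $\nu\in A$ and $y\in Y$.
For large $\xi<\kappa$ the set $\{y\res\xi:y\in Y\}$ is some $g_t$.
If $t\in L_\nu$ then $c_\nu$ takes both values on $Y$, so $\nu\notin A$.
\end{proof}

\begin{lemma}\label{tree}
Suppose that $|X|>\lambda$, $0<\Theta<\lambda^+$, and ${}^\Theta X$ is partitioned into $\lambda$ pieces.
Then some piece contains a nonempty set $D$ with the following property.
For all $z\in D$ and $\alpha<\Theta$ there is $z'\in D$ with $z'\res\alpha=z\res\alpha$ and $z'(\alpha)\neq z(\alpha)$.
\end{lemma}

\begin{proof}
Call $S\subseteq{}^\Theta X$ \emph{thin at} $v\in{}^{<\Theta}X$ iff there is $F:{}^{<\Theta}X\to[X]^{\leq\lambda}$ such that every $z\in S$ extending $v$ satisfies $z(\alpha)\in F(z\res\alpha)$ for some $\alpha\geq\dom v$.
A union of $\lambda$ sets which are thin at $\varnothing$ is thin at $\varnothing$, while ${}^\Theta X$ is not.
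So some piece $S$ is not thin at $\varnothing$.
Let $D$ be the set of $z\in S$ such that $S$ is not thin at any $z\res\alpha$, $\alpha<\Theta$.

Fix a witness $F_v$ for each $v$ at which $S$ is thin, and let $F^*(w)$ be the union of the sets $F_v(w)$ for such $v\subseteq w$.
Suppose that $S$ is not thin at any initial segment of $v$, including $v$.
Then every $z\in S\setminus D$ extending $v$ satisfies $z(\alpha)\in F^*(z\res\alpha)$ for some $\alpha>\dom v$.
Since $S$ is not thin at $v$, the set $\{z(\dom v):v\subseteq z\in D\}$ must have more than $\lambda$ elements.
Apply this to $v=\varnothing$ and to the proper initial segments of members of $D$.
\end{proof}

Let $\theta<\kappa$ be an infinite cardinal.
For a sequence $x=(x_i:i<\theta)$ of subsets of $\kappa\times\kappa$, put
$$x|\nu=(x_i\cap(\nu\times\nu):i<\theta).$$
A \emph{predictor} is a function $\Phi$ on ${}^{<\theta}\mathcal{P}(\kappa\times\kappa)\times\kappa$ such that, for some $\tau<\kappa$, all values of $\Phi$ are sets of size at most $\tau$.

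\begin{lemma}\label{predict}
Given at most $\lambda$ predictors, there is $x\in{}^\theta\mathcal{P}(\kappa\times\kappa)$ such that for each given $\Phi$ there is $\nu<\kappa$ with
$x|\nu\notin\bigcup_{i<\theta}\Phi(x\res i,\nu)$.
\end{lemma}

\begin{proof}
Otherwise, assign to each $x$ one of the predictors $\Phi$ such that $x|\nu\in\bigcup_{i<\theta}\Phi(x\res i,\nu)$ for all $\nu$.
For distinct $a,b\subseteq\kappa\times\kappa$, let $\Delta(a,b)$ be the least $\zeta$ such that $a$ and $b$ have different $\zeta$th sections.
Let $L^x_\nu$ consist of the ordinals $\Delta(x_i\cap(\nu\times\nu),y_i)$ which are defined, where $i<\theta$ and $y\in\Phi(x\res i,\nu)$ is a $\theta$-sequence of subsets of $\nu\times\nu$.
By Lemma \ref{omit}, we can also assign to $x$ some $A\in\mathscr{R}$ and $\zeta<\kappa$ with $\zeta\notin\bigcup_{\nu\in A}L^x_\nu$.

View $x$ as a sequence of subsets of $\kappa$ of length $\kappa\cdot\theta$, whose entry at $\kappa\cdot i+\xi$ is the $\xi$th section of $x_i$.
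Lemma \ref{tree} gives a set $D$ on which $(\Phi,A,\zeta)$ is constant.
Fix $x\in D$.
For each $i<\theta$ choose $x^i\in D$ which first differs from $x$ at $\kappa\cdot i+\zeta$.
Take $\nu\in A$ above $\zeta$, so large that all these $\theta$ differences are visible below $\nu$.
For some $i$ we have $x|\nu\in\Phi(x\res i,\nu)=\Phi(x^i\res i,\nu)$.
Then $\zeta\in L^{x^i}_\nu$, a contradiction.
\end{proof}

The next lemma compensates for the fact that $\mathscr{R}$ deals only with partitions into two pieces.

\begin{lemma}\label{dich}
At least one of the following holds.
\begin{enumerate}
\item[$(\aleph)$] There is $\mathscr{F}\subseteq[\kappa]^\kappa$ of size at most $\lambda$ such that for every $\aleph_0$-list, some member of $\mathscr{F}$ is sparse for it above some $\alpha<\kappa$.
\item[$(\beth)$] For unboundedly many regular $\theta<\kappa$ there is $\mathscr{F}\subseteq[\kappa]^\kappa$ of size at most $\lambda$ such that every $f:\kappa\to\theta$ is bounded in $\theta$ on some member of $\mathscr{F}$.
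\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that for every $\aleph_0$-list there are $A\in\mathscr{R}$ and $\alpha<\kappa$ such that $\min(L_\nu\setminus\alpha)$ tends to $\kappa$ along $A$.
Take a family of at most $\lambda$ functions which is cofinal in ${}^\kappa\kappa$ under everywhere domination.
For each $d$ in this family and each $A\in\mathscr{R}$, choose an unbounded $A_d\subseteq A$ such that $d(\nu)<\nu'$ whenever $\nu<\nu'$ are in $A_d$.
The sets $A_d$ witness $(\aleph)$.

So let $(L_\nu:\nu<\kappa)$ be an $\aleph_0$-list for which there are no such $A$ and $\alpha$.
Then for every $A\in\mathscr{R}$ there are unboundedly many $\zeta<\kappa$ such that $A^\zeta=\{\nu\in A:\zeta\in L_\nu\}$ is unbounded.
Assume that $(\beth)$ fails, and let $\tau<\kappa$ be an infinite cardinal above all the cardinals $\theta$ described there.

We claim that for every $\zeta<\kappa$ and every $\mathscr{F}\subseteq[\kappa]^\kappa$ of size at most $\lambda$, there is a $\tau$-list $(L^\zeta_\nu:\nu<\kappa)$ with $\zeta\subseteq\bigcup_{\nu\in B}L^\zeta_\nu$ for all $B\in\mathscr{F}$.
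The proof is by induction on $\zeta$.
At a successor add one ordinal to every entry, and if $\cf\zeta\leq\tau$ take a union of earlier lists.
Otherwise let $(\zeta_j:j<\theta)$ be increasing and cofinal in $\zeta$, where $\theta=\cf\zeta>\tau$.
There is $f:\kappa\to\theta$ which is unbounded on every final segment of every $B\in\mathscr{F}$.
Hence, for each $B\in\mathscr{F}$, the set $B\cap f^{-1}\{j\}$ is unbounded for cofinally many $j$.
Apply the induction hypothesis to each $\zeta_j$ and the family of all these unbounded sets, and put $L^\zeta_\nu=L^{\zeta_{f(\nu)}}_\nu$.
This proves the claim.

Now apply the claim to the family of all unbounded sets of the form $A^\zeta$, and let $L^*_\nu=\bigcup_{\zeta\in L_\nu}L^\zeta_\nu$.
This is a $\tau$-list, and $\bigcup_{\nu\in A}L^*_\nu=\kappa$ for every $A\in\mathscr{R}$, contrary to Lemma \ref{omit}.
\end{proof}

\section{The core model}

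Toward a contradiction, we assume until the end of the proof that there is no inner model in which $\kappa$ is a limit of measurable cardinals.
Then no mouse has a top measure whose critical point is a limit of measurables, since iterating a countable mouse of this kind produces such a model.
In particular, the core model $K=L[E]$ for measures of order zero exists, see \cite{Ze}.
Fix an infinite cardinal $\theta_0<\kappa$ such that $K$ has no measurable cardinal in $[\theta_0,\kappa)$.

\medskip
\noindent\textbf{Covering and squares.}
We use the following known facts.
\begin{enumerate}
\item[(K1)] $K$ satisfies GCH, and it computes successors of singular cardinals correctly \cite{Ze}.
\item[(K2)] Every bounded $X\subseteq\kappa$ is contained in a set $Y\in K$ with $|Y|\leq(|X|+\theta_0)^{\aleph_0}$.
\item[(K3)] Global square holds in $K$ \cite{JZ,KW}. Thus each limit ordinal $\alpha$ which is singular in $K$ carries a club $C_\alpha\subseteq\alpha$ with $\otp C_\alpha<\alpha$, and every limit point $\beta<\alpha$ of $C_\alpha$ is singular in $K$ and satisfies $C_\beta=C_\alpha\cap\beta$.
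\end{enumerate}

Fact (K2) is the usual consequence of Mitchell's covering lemma \cite{Mi}.
By that lemma, if $\alpha$ is a $K$-cardinal and $N$ is a countably closed elementary submodel containing $\alpha$, of size less than $|\alpha|$, then $N\cap\alpha$ is covered by the image, under a function in $K$, of the finite sequences from some $\alpha'<\alpha$ and from a system of indiscernibles for measures of $K$ on cardinals at most $\alpha$.
For $\alpha<\kappa$ these indiscernibles lie below $\theta_0$, and (K2) follows by induction on $\sup X$.

By (K1) and (K3), $\square_\eta$ holds for every singular cardinal $\eta$.
It yields Todorcevic's function $\varrho:[\eta^+]^2\to\eta$, see \cite[Section 7.3]{To}.
For $\beta<\eta^+$ and $\xi<\eta$ put $P(\beta,\xi)=\{\beta\}\cup\{\alpha<\beta:\varrho(\alpha,\beta)\leq\xi\}$.
These sets increase with $\xi$, their union is $\beta+1$, they satisfy $|P(\beta,\xi)|\leq|\xi|+\aleph_0$, and
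\begin{equation}\label{coh}
\alpha\in P(\beta,\xi)\ \Rightarrow\ P(\alpha,\xi)=P(\beta,\xi)\cap(\alpha+1).
\end{equation}

\medskip
\noindent\textbf{Fine structure.}
The levels of $K$ are acceptable, sound and solid.
We write $\rho_n(\mathcal{M})$ for the $n$th projectum and $p_{\mathcal{M}}$ for the standard parameter.
Suppose that $\delta$ is closed under the G\"odel pairing function and $\rho_{n+1}(\mathcal{M})\leq\delta<\rho_n(\mathcal{M})$.
The \emph{coding map of $\mathcal{M}$ over $\delta$} is the partial function on $\delta$ which sends the code of $(i,\zeta)$, for $i<\omega$, to the value of the canonical $\Sigma_1$ Skolem function of the $n$th reduct at $i$, $\zeta$ and $p_{\mathcal{M}}\cap[\delta,\rho_n(\mathcal{M}))$.
If $\mathcal{M}$ is sound above $\delta$, this map is onto the reduct.

\begin{definition} $\delta$-mice.

A mouse $\mathcal{N}$ is a $\delta$-mouse iff it agrees with $K$ below $\delta$, has no measure indexed at $\delta$, projects to or below $\delta$ and is sound above $\delta$, and $\delta\in\mathcal{N}$ is regular in $\mathcal{N}$ but is singularized by a map definable over $\mathcal{N}$.
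\end{definition}

We need two standard facts from the theory in \cite{Ze}.
\begin{enumerate}
\item[(K4)] There is at most one $\delta$-mouse. When it exists we call it $\mathcal{N}_\delta$.
\item[(K5)] Let $\mathcal{M}$ be a level of $K$ with $\rho_{n+1}(\mathcal{M})=\gamma<\rho_n(\mathcal{M})$, where $\gamma$ is a cardinal, and let $h$ be its coding map over $\gamma$. For every sufficiently large $\delta<\gamma$ which is closed under pairing, the transitive collapse of $h[\delta]$ is the $n$th reduct of a mouse $\mathcal{N}$ which is sound above $\delta$. The inverse of the collapse extends to a $\Sigma_1^{(n)}$-preserving map from $\mathcal{N}$ to $\mathcal{M}$, which sends $p_{\mathcal{N}}\setminus\delta$ to $p_{\mathcal{M}}$.
\end{enumerate}

For (K4), the coiteration of two $\delta$-mice is above $\delta$, so by soundness one is an initial segment of the other.
It cannot be a proper one, as $\delta$ is regular in both.
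Fact (K5) is the downward extension of embeddings lemma together with the condensation lemma.
Here $\delta$ is taken so large that the hull contains solidity witnesses for $p_{\mathcal{M}}$.

\medskip
\noindent\textbf{Elementary submodels.}
Fix a regular $\theta<\kappa$ with $\theta\geq\theta_0+\aleph_2$, and a family $\mathscr{F}$, such that either $\mathscr{F}$ witnesses $(\aleph)$ of Lemma \ref{dich}, or $\theta$ and $\mathscr{F}$ are as in $(\beth)$.
Let $\Lambda$ be the set of strong limit cardinals of cofinality $\omega$ in $(\theta,\kappa)$.

\begin{lemma}\label{lam}
Let $\tau\in\Lambda$.
Every subset of $\kappa$ of size less than $\tau$ is covered by a set in $K$ of $K$-cardinality less than $\tau$.
If $\mu\in(\tau,\kappa)$ is regular in $K$ then $\cf\mu>\tau$.
Finally, $2^\tau=\tau^+$.
\end{lemma}

\begin{proof}
The first statement follows from (K2), and the second from the first.
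Each countable subset of $\tau$ is contained in one of at most $\tau^+$ members of $K$ of size less than $\tau$, so $2^\tau=\tau^{\aleph_0}=\tau^+$.
\end{proof}

Let $\chi$ be a large regular cardinal, and let $\mathfrak{H}$ be $(\mathcal{H}(\chi),\in)$ with a well-ordering and constants for $\kappa$, $\theta$ and $E\res\kappa$.
Unless another structure is named, \emph{definable} means definable in $\mathfrak{H}$.
Auxiliary objects are always chosen least in the well-ordering, and $\Sk(X)$ is the Skolem hull of $X$ in $\mathfrak{H}$.
Recall that
\begin{equation}\label{ext}
H\prec\mathfrak{H},\quad \tau,\mu\in H,\quad \omega\leq\tau<\cf\mu\quad\Rightarrow\quad\Sk(H\cup\tau)\cap\mu\subseteq\sup(H\cap\mu).
\end{equation}
Indeed, each member of $\Sk(H\cup\tau)\cap\mu$ is a value of a function from $\tau$ to $\mu$ which lies in $H$.

For a singular cardinal $\eta<\kappa$, let $(Z^\eta_\alpha:\alpha<\eta^+)$ enumerate the subsets of $\eta$ of size less than $\eta$ which belong to $K$.

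\begin{lemma}\label{gap}
Let $\vartheta\in\{\omega,\theta\}$ and $\tau\in\Lambda$.
Let $G,H\prec\mathfrak{H}$, where $\vartheta\subseteq G$ and $\tau+1\subseteq H$, and let $\beta\in G\cap H\cap\kappa$ be a cardinal.
Suppose that $s\in G$ is a one-to-one function from $\vartheta$ into $H\cap\beta$, and that no set in $H$ of size less than $\tau$ contains $\vartheta$ values of $s$.

Then there are $\delta\in G$ and $\mu\in H$ such that $\mu$ is regular in $K$,
$$\tau<\sup(H\cap\mu)\leq\delta<\mu\leq\beta^+,$$
and one of the following holds.
\begin{enumerate}
\item[$(\aleph)$] $\delta=\sup(H\cap\mu)$.
\item[$(\beth)$] $\mu=\eta^+$ for a singular cardinal $\eta\in G\cap H$ of cofinality $\vartheta$, and $\delta\leq\alpha$ whenever $H\cap\eta\subseteq Z^\eta_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that there is $\delta\in(G\setminus H)\cap\beta^+$ with $\delta=\sup(H\cap\delta)$.
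Take the least one, and let $\mu=\min(H\setminus\delta)$.
If $\mu$ is singular in $K$, then $\delta$ is a limit point of $C_\mu\in H$, so $C_\delta=C_\mu\cap\delta$.
The ordinal $\delta'=\otp C_\delta<\delta$ lies in $G$ and is a limit of members of $H$.
It is not in $H$, since $\delta$ is the $\delta'$th element of $C_\mu$.
This contradicts the choice of $\delta$.
So $\mu$ is regular in $K$, and $(\aleph)$ holds.

Assume now that there is no such $\delta$.
Choose $Y\in G\cap H$ of minimal size $\eta$ which contains $\vartheta$ values of $s$.
Then $\tau\leq\eta\leq\beta$.
Let $b:Y\to\eta$ be a bijection in $G\cap H$, and put $S=b[Y\cap\ran s]$.
Thus $S\in G$ and $S\subseteq G\cap H$.
The least $\alpha$ with $|S\cap\alpha|=\vartheta$ lies in $G$ and is a limit of members of $H$, so it lies in $H$.
By the minimality of $\eta$, applied to $b^{-1}[\alpha]$, we get $\alpha=\eta$.
Hence $S$ is cofinal in $\eta$ and has order type $\vartheta$, so $\eta$ is singular of cofinality $\vartheta$.

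For $\varepsilon<\eta^+$ and $\xi<\eta$ let
$$D(\varepsilon,\xi)=\bigcup\{Z^\eta_\alpha:\alpha\in P(\varepsilon,\xi),\ |Z^\eta_\alpha|\leq\xi\}.$$
This set has size less than $\eta$ and increases with $\xi$.
Let $\delta$ be least such that $S\subseteq D(\delta,\xi)$ for some $\xi$.
By Lemma \ref{lam} it exists, and $\delta\leq\alpha$ whenever $S\subseteq Z^\eta_\alpha$.
Clearly $\delta\in G$.
Since $\xi$ can be taken in $S$, the minimality of $\eta$ gives $\delta\notin H$.

It remains to show that there is no $\varepsilon\in H\cap(\delta,\eta^+)$.
Given such $\varepsilon$, take $\xi\in S$ with $S\subseteq D(\delta,\xi)$ and $\delta\in P(\varepsilon,\xi)$.
For $\zeta\in S$, let $\alpha_\zeta$ be the least $\alpha\in P(\varepsilon,\xi)$ with $\zeta\in Z^\eta_\alpha$ and $|Z^\eta_\alpha|\leq\xi$.
By \eqref{coh} it exists and is at most $\delta$, and it lies in $H$.
Put $\delta^*=\sup_{\zeta\in S}\alpha_\zeta$, and choose $\xi'\geq\xi$ with $\delta^*\in P(\varepsilon,\xi')$.
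By \eqref{coh} every $\alpha_\zeta$ belongs to $P(\delta^*,\xi')$, so $S\subseteq D(\delta^*,\xi')$.
Hence $\delta^*=\delta$.
But then $\delta=\sup(H\cap\delta)$, contrary to our assumption.
\end{proof}

\section{Unpredictable sequences}

Choose $\bar N=(N_i:i<\theta)$ such that $N_i\prec\mathfrak{H}$, $|N_i|=2^\kappa$ and $\mathcal{H}(\kappa^+)\cup\{\bar N\res i\}\subseteq N_i$.
Let $x$ be given by Lemma \ref{predict} for the predictors
$$(w,\nu)\mapsto\Sk\big((\tau+1)\cup\{A,B,\nu,w,\bar N\res\dom w\}\big),$$
where $\tau\in\Lambda$, $A\in\mathscr{R}$ and $B\in\mathscr{F}$.
For $\tau\in\Lambda$ and a finite $q\subseteq\mathcal{H}(\kappa^+)$ put
$$H_i(\tau,q)=\Sk\big((\tau+1)\cup q\cup\{x\res i,\bar N\res i\}\big),\qquad H(\tau,q)=\bigcup_{i<\theta}H_i(\tau,q).$$
These hulls have size $\tau$ and increase with $i$.
Since $H_i(\tau,q)$ can be computed in $N_i$, it is definable from $\tau,q,x\res i$ and $\bar N\res(i+1)$.
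In particular, $H_i(\tau,q)\in H_{i+1}(\tau,q)$.

Using a definable bijection from $V_\kappa$ to $\kappa$, let $s_\nu(j)$ be the ordinal which codes $\nu$ together with $(x|\nu)\res j$, for $j<\theta$.
So $s_\nu$ is a one-to-one function from $\theta$ into a cardinal $\beta(\nu)<\kappa$ which is definable from $\nu$.
Observe that $s_\nu(j)$ is definable from $\nu$ and $x\res j$, that $s_\nu$ is definable from any subset of its range of size $\theta$, and that $s_\nu$ is definable from $\nu$ and $s_{\nu'}$ if $\nu\leq\nu'$.
The choice of $x$ gives
\begin{equation}\label{unp}
\forall\tau\in\Lambda\ \ \forall A\in\mathscr{R}\ \ \forall B\in\mathscr{F}\ \ \exists\nu<\kappa\quad s_\nu\notin H(\tau,\{A,B,\nu\}).
\end{equation}
Our goal in this section is to increase $\tau$ in \eqref{unp} without changing the parameters.

\begin{lemma}\label{small}
If a set in $H(\tau,q)$ of size at most $\tau$ contains $\theta$ values of $s_\nu$, then $s_\nu\in H(\tau,q)$.
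\end{lemma}

\begin{proof}
The set is a countable union of members of $H(\tau,q)$ of size less than $\tau$.
One of them contains $\theta$ values of $s_\nu$, and all its subsets lie in $H(\tau,q)$ because $\tau$ is a strong limit.
\end{proof}

Let $T=\{i<\theta:\cf i=\omega\}$.
For $i\in T$ let $c_i:\omega\to i$ be increasing and cofinal, and let $G^i_\nu=\Sk(\{s_\nu\circ c_i\})$.
This is a countable model.
An interval $I\subseteq\kappa$ is \emph{$\nu$-active} iff $G^i_\nu\cap I\neq\varnothing$ for all but nonstationarily many $i\in T$.

\begin{lemma}\label{active}
Suppose that $\tau<\tau'$ are in $\Lambda$, $\nu,\tau'\in H(\tau,q)$, and $s_\nu\in H(\tau',q)\setminus H(\tau,q)$.
Then $[\tau,\tau')$ is $\nu$-active.
\end{lemma}

\begin{proof}
Put $H_{<i}=\bigcup_{j<i}H_j(\tau,q)$.
Suppose that for stationarily many $i\in T$, some $Y_i\in H_{<i}$ of size less than $\tau$ contains infinitely many values of $s_\nu\circ c_i$.
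By Fodor's lemma, for unboundedly many $i$ the set $Y_i$ is an element, hence a subset, of one fixed $H_j(\tau,q)$.
Then $H_j(\tau,q)$ contains $\theta$ values of $s_\nu$, contrary to Lemma \ref{small}.

So for almost all $i\in T$ there is no such $Y_i$.
Fix such an $i$, so large that $\nu,\tau'\in H_{<i}$ and $s_\nu\in\Sk(H_{<i}\cup\tau')$.
Apply Lemma \ref{gap} to $s_\nu\circ c_i$, $G^i_\nu$ and $H_{<i}$, with $\beta=\beta(\nu)$.
We get $\delta\in G^i_\nu$ and a $K$-regular $\mu\in H_{<i}$ with $\tau<\sup(H_{<i}\cap\mu)\leq\delta<\mu$.
Since $\delta\in\Sk(H_{<i}\cup\tau')$, \eqref{ext} gives $\cf\mu\leq\tau'$.
By Lemma \ref{lam} we have $\mu\leq\tau'$, so $\delta\in[\tau,\tau')$.
\end{proof}

\begin{lemma}\label{sparse}
There are $\tau_0\in\Lambda$, $B\in\mathscr{F}$ and an unbounded set $B'\subseteq\kappa$ in $H(\tau_0,\{B\})$ such that, for all $\nu<\nu'$ in $B'$, no subinterval of $[\tau_0,\nu)$ is $\nu'$-active.
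\end{lemma}

\begin{proof}
Put $F_{\nu,i}=\bigcup\{G^j_\nu\cap\kappa:j\in T\cap i\}$ and $F_\nu=\bigcup_{i<\theta}F_{\nu,i}$.
For each $i<\theta$ the sequence $(F_{\nu,i}:\nu<\kappa)$ is definable from $x\res i$ and $N_0$, so it belongs to every $H(\tau,q)$.

Given $\nu$, define a continuous increasing sequence as follows.
Let $\alpha_0=0$, and let $\alpha_{\xi+1}$ be least such that $[\alpha_\xi,\alpha_{\xi+1})$ is $\nu$-active, as long as there is such an ordinal.
The construction stops at a countable stage, since $\theta>\omega_1$ and a countable model cannot meet $\omega_1$ disjoint intervals.
Let $\Gamma_\nu$ be the set of the ordinals $\alpha_{\xi+1}$.
By minimality, each $\delta\in\Gamma_\nu$ satisfies $\delta=\ssup(F_\nu\cap\delta)$.
If $[\alpha,\alpha')$ is $\nu$-active then $\Gamma_\nu$ meets $(\alpha,\alpha']$, as one sees by considering the last $\alpha_\xi\leq\alpha$.
So it suffices to make $B'$ sparse for $(\Gamma_\nu:\nu<\kappa)$ above $\tau_0$.
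In case $(\aleph)$ of Lemma \ref{dich} we can take $B'=B\in\mathscr{F}$.

In case $(\beth)$, choose $i(\nu)<\theta$ such that $F_{\nu,i(\nu)}$ contains $\min(F_\nu\setminus\delta)$ for every $\delta\in\Gamma_\nu$ with $F_\nu\setminus\delta\neq\varnothing$.
There are $B\in\mathscr{F}$ and $i_0<\theta$ with $i(\nu)\leq i_0$ on $B$.
By the $\Delta$-system lemma there are an unbounded $B_1\subseteq B$ and $\alpha<\kappa$ such that $u(\nu)=\min(F_{\nu,i_0}\setminus\alpha)$ tends to $\kappa$ along $B_1$.
Put
$$m_i(\nu)=\ssup(F_{\nu,i}\cap u(\nu)),\qquad m(\nu)=\sup_{i<\theta}m_i(\nu).$$
The objects $B_1,u$ and each $m_i$ belong to every $H(\tau,\{B\})$.
If $\nu\in B_1$ and $\delta\in\Gamma_\nu\cap(\alpha,u(\nu)]$, then $F_\nu\cap[\delta,u(\nu))=\varnothing$ by the choice of $i_0$, and therefore $\delta=m(\nu)$.

If $m$ is bounded on $B_1$, take $\tau_0$ above its bound and above $\alpha$, and take $B'\subseteq B_1$ such that $u(\nu')>\nu$ for all $\nu<\nu'$ in $B'$.
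Otherwise some $m_i$ is unbounded on $B_1$.
In that case take $\tau_0>\alpha$, and $B'\subseteq B_1$ such that $m_i(\nu')>\nu$ for all $\nu<\nu'$ in $B'$.
Either way, $B'$ can be chosen in $H(\tau_0,\{B\})$, and it is sparse above $\tau_0$.
\end{proof}

Fix $\tau_0,B,B'$ as in the lemma, and notice that $\tau_0$ may be increased.
Let $f(\alpha)$ be the second element of $B'$ above $\alpha$.

\begin{corollary}\label{persist}
Suppose that $B\in q$, that $\tau_0\leq\tau<\tau'$ are in $\Lambda$, and that $\tau'\in H(\tau,q)$.
If $s_\nu\notin H(\tau,q)$ for some $\nu\leq f(\tau')$ in $H(\tau,q)$, then $s_{f(\tau')}\notin H(\tau',q)$.
\end{corollary}

\begin{proof}
We have $f(\tau')\in H(\tau,q)$ and $s_{f(\tau')}\notin H(\tau,q)$.
By Lemma \ref{sparse}, the interval $[\tau,\tau')$ is not $f(\tau')$-active.
Now apply Lemma \ref{active}.
\end{proof}

\section{A lower bound for the reaping number}

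Let $G_\nu=\Sk(\theta\cup\{s_\nu\})$.
By Lemma \ref{omit} there are $A\in\mathscr{R}$ and $t<\kappa$ such that
\begin{equation}\label{omitted}
t\notin G_\nu\quad\text{for every }\nu\in A.
\end{equation}
We shall contradict this statement.
Increase $\tau_0$ so that $t<\tau_0$, and use \eqref{unp} to choose $\nu_0$ with $s_{\nu_0}\notin H(\tau_0,q)$, where $q=\{A,B,\nu_0\}$.
From now on we write $H[\sigma]$ and $H_i[\sigma]$ for $H(\sigma,q)$ and $H_i(\sigma,q)$.

Let $\alpha^\dagger$ be the least strong limit cardinal above $\alpha$.
Let $C$ be the club of ordinals below $\kappa$ which are above $\tau_0$ and $\nu_0$ and are closed under the maps sending $\alpha$ to $\alpha^\dagger$, $f(\alpha)$, $\min(A\setminus\alpha)$ and $\beta(\alpha)^+$.
Put $\tau_1=(\min C)^\dagger$.
For $1\leq m<\omega$, let $X_m$ consist of the first $\tau_m$ elements of $C$ above $\tau_m$, and let $\tau_{m+1}=(\sup X_m)^\dagger$.
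Let $\gamma=\sup_m\tau_m$.
All these objects belong to $H[\tau_0]$.

\medskip
\noindent\textbf{The collapsing structure.}
Put $J=J^E_{\gamma^+}$ and $\delta_\gamma=\sup(H[\tau_0]\cap\gamma^+)$.
Since $H_i[\tau_0]\in H_{i+1}[\tau_0]$ for all $i$, we have $\cf\delta_\gamma=\theta$.
By elementarity, $\gamma$ is the largest cardinal of $J^E_{\delta_\gamma}$.
Let $\mathcal{M}$ be the first level of $K$ of height at least $\delta_\gamma$ which projects to $\gamma$, say $\rho_{n+1}(\mathcal{M})=\gamma<\rho_n(\mathcal{M})$.
Then $\delta_\gamma$ is the successor of $\gamma$ in $\mathcal{M}$, or the height of $\mathcal{M}$.
Let $M\supseteq J^E_{\delta_\gamma}$ be the $n$th reduct, and let $h$ be the coding map of $\mathcal{M}$ over $\gamma$.
So $h[\gamma]=M$, and $\alpha\subseteq h[\alpha]\prec_{\Sigma_1}M$ whenever $\alpha\leq\gamma$ is infinite and closed under pairing.

For $\varepsilon<\rho_n(\mathcal{M})$, let $h^\varepsilon$ be the part of $h$ whose $\Sigma_1$ definition is witnessed in $S^E_\varepsilon$.
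By amenability $h^\varepsilon\in M$, and $h$ is the increasing union of these functions.
The ordinals $\sup(h^\varepsilon[\gamma]\cap\delta_\gamma)$ are below $\delta_\gamma$, nondecreasing in $\varepsilon$ and cofinal in $\delta_\gamma$.
Hence $\cf\rho_n(\mathcal{M})=\theta$.
Put $h_\varepsilon=h^\varepsilon\cap(\gamma\times\gamma)$.
By acceptability, $h_\varepsilon\in J^E_{\delta_\gamma}$.

\begin{lemma}\label{hulls}
For every sufficiently large $m$:
\begin{enumerate}
\item[$(\aleph)$] $h_\varepsilon\in H[\tau_m]$ for cofinally many $\varepsilon<\rho_n(\mathcal{M})$.
\item[$(\beth)$] $H[\sigma]\cap\gamma=h[\sigma]\cap\gamma$ for every $\sigma\in\{\tau_m\}\cup\{c^\dagger:c\in X_m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $h_\varepsilon$ lies in some $J^E_\alpha$ with $\alpha\in H[\tau_0]\cap\gamma^+$, and $H[\tau_0]$ contains a map from $\gamma$ onto $J^E_\alpha$.
So $h_\varepsilon\in H[\tau_m]$ for some $m$.
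Since $\cf\rho_n(\mathcal{M})>\omega$, part $(\aleph)$ follows.
It gives the inclusion $\supseteq$ in $(\beth)$.

By Lemma \ref{lam} and elementarity, $H_i[\tau_0]\cap J$ is contained in the range of a function $w_i\in H[\tau_0]\cap J$ whose domain is an ordinal below $\tau_1$.
We have $w_i\in J^E_{\delta_\gamma}\subseteq h[\gamma]$.
So if $m$ is large then $w_i\in h[\tau_m]$ for cofinally many $i$, and therefore $H[\tau_0]\cap J\subseteq h[\tau_m]$.

Suppose next that $\tau_0\leq\sigma'<\sigma<\gamma$ are in $\Lambda$, $\sigma\in H[\sigma']$ and $H[\sigma']\cap J\subseteq h[\sigma]$.
Each set $H_i[\sigma]\cap J$ belongs to $H[\sigma']$ and is a countable union of sets of size less than $\sigma$.
Hence it is covered by the ranges of countably many functions in $H[\sigma']\cap J$ whose domains are ordinals below $\sigma$.
It follows that $H[\sigma]\cap J\subseteq h[\sigma]$.
Apply this first to the pair $\tau_0<\tau_m$, and then to the pairs $\tau_m<c^\dagger$ for $c\in X_m\subseteq H[\tau_m]$.
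\end{proof}

Fix $m\geq1$ as in the lemma, so large that (K5) applies to ordinals above $\tau_m$.
Write $\tau=\tau_m$ and $X=X_m$.
Call $\delta\in(\tau^+,\gamma)$ \emph{faithful} iff $\mathcal{N}_\delta$ exists and its coding map $\bar h$ over $\delta$ satisfies $\pi\circ\bar h=h\res\delta$, for some $\Sigma_1$-embedding $\pi$ of the corresponding reduct into $M$ which is the identity on $\delta$.
By (K4), the map $\bar h$ is definable from $\delta$ alone.

\begin{lemma}\label{faithful}
Let $c\in X$, and let $c'$ be the next element of $C$.
Then for some $\nu\in A$, the model $G_\nu$ contains a faithful ordinal in $(c,c')$.
\end{lemma}

\begin{proof}
Put $\sigma=c^\dagger$ and $H=H[\sigma]$.
We first show that if $\mu\in H\cap(\sigma,\gamma)$ is regular in $K$, then $\delta_\mu=\sup(H\cap\mu)$ is faithful.
By Lemma \ref{lam} we have $\delta_\mu<\mu$, and $\delta_\mu$ is closed under pairing.
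If $\alpha\in H\cap\mu$ and $h_\varepsilon\in H$, then $\sup(h_\varepsilon[\alpha]\cap\mu)$ lies in $H$, and it is below $\mu$ because $h_\varepsilon\in K$.
Hence $h[\delta_\mu]\cap\mu=\delta_\mu$.
Also $\mu\in h[\sigma]$, so the collapse of $h[\delta_\mu]$ sends $\mu$ to $\delta_\mu$.

Let $\mathcal{N}$ be the mouse given by (K5), and let $\bar h$ be its coding map over $\delta_\mu$.
Then $\mathcal{N}$ agrees with $K$ below $\delta_\mu$, and $\delta_\mu$ is regular in $\mathcal{N}$.
No measure is indexed there, since $K$ has no measurables in $[\theta_0,\kappa)$.
Moreover,
\begin{equation}\label{trace}
\bar h[\sigma]\cap\delta_\mu=h[\sigma]\cap\mu=H\cap\mu,
\end{equation}
and this set is cofinal in $\delta_\mu$.
So $\mathcal{N}=\mathcal{N}_{\delta_\mu}$, and $\delta_\mu$ is faithful.

Two applications of Corollary \ref{persist} give $s_{f(\tau)}\notin H[\tau]$ and then $s_{f(\sigma)}\notin H$.
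Let $\nu=\min(A\setminus f(\sigma))$.
Then $\nu\in H$, $s_\nu\notin H$ and $\beta(\nu)^+<c'$.
By Lemma \ref{small}, we may apply Lemma \ref{gap} to $s_\nu$, $G_\nu$ and $H$, with $\sigma$ in place of $\tau$.
Let $\delta\in G_\nu$ and $\mu\in(\sigma,c')$ be as given there.
It suffices to show that $\delta_\mu\in G_\nu$, which is immediate in case $(\aleph)$.

In case $(\beth)$ we have $\mu=\eta^+$, where $\eta>\sigma$ since $\cf\eta=\theta$.
By \eqref{trace}, $H\cap\eta$ is a set in $K$ of size $\sigma$ which is definable over $\mathcal{N}_{\delta_\mu}$.
For $\alpha<\eta^+$, let $g(\alpha)$ be the strict supremum of the least indices of those sets $Z^\eta_\xi$ which are definable with parameters over $\mathcal{N}_\alpha$, and let $g(\alpha)=0$ if $\mathcal{N}_\alpha$ does not exist.
Since $|\mathcal{N}_\alpha|\leq\eta$ we have $g(\alpha)<\eta^+$, and by $(\beth)$ we have $\delta_\mu\leq\delta<g(\delta_\mu)$.
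The club $D$ of closure points of $g$ is definable from $\eta$, so it lies in $G_\nu\cap H$.
Therefore $\delta_\mu\in D$, and $\delta_\mu=\max(D\cap(\delta+1))\in G_\nu$.
\end{proof}

\medskip
\noindent\textbf{Recovering the omitted ordinal.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q=\{\xi<\tau:h(\xi)\text{ is an ordinal}\}$, and prewellorder $Q$ by letting $\xi\preceq\xi'$ iff $h(\xi)\leq h(\xi')$.
Put
$$\delta_\tau=\sup(h[\tau]\cap\tau^+)=\sup(H[\tau]\cap\tau^+).$$
Both $\preceq$ and $\delta_\tau$ are definable from $\tau$ and any faithful ordinal.
Let $\mathscr{S}$ consist of the first $\delta_\tau$ sets in the least enumeration of $\mathcal{P}(\tau)$ in type $\tau^+$.
Then $|\mathscr{S}|=\tau$ and $\mathcal{P}(\tau)\cap H[\tau]\subseteq\mathscr{S}$.

By Lemma \ref{hulls}, $X$ is the increasing union of the sets $X\cap h_\varepsilon[\tau]$.
This union has cofinality $\theta$, and $\cf\tau<\theta<\tau$, so one of these sets has size $\tau$.
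We may assume that the corresponding $h_\varepsilon$ lies in $H[\tau]$.
Thus
$$W=\{\xi<\tau:h_\varepsilon(\xi)\in X\}$$
belongs to $\mathscr{S}$ and meets $\tau$ many $\preceq$-classes.

Enumerate as $((W_k,t_k):k<\tau)$ all pairs in which $t_k<\tau$ and $W_k\in\mathscr{S}$ is a subset of $Q$ meeting $\tau$ many classes.
Let $\tau^-$ be the largest strong limit cardinal below $\tau$.
By recursion on $k$ choose $a_k\prec b_k$ in $W_k$ such that the interval
$$I_k=\{\xi\in Q:a_k\preceq\xi\preceq b_k\}$$
contains no ordinal below $\tau^-$, and none of the points $a_l,b_l$ for $l<k$.
This is possible because $W_k$ provides $\tau$ pairwise disjoint intervals.
The whole construction is definable from $\tau$, $\delta_\tau$ and $\preceq$.
If $l<k$ and $I_l\cap I_k\neq\varnothing$, then $b_k\prec b_l$.
So every member of $Q$ lies in only finitely many of the intervals.

Take $k$ with $(W_k,t_k)=(W,t)$.
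Then $h(a_k)<h(b_k)$ are in $X$.
By Lemma \ref{faithful} there are $\nu\in A$ and a faithful $\delta\in G_\nu$ with $h(a_k)<\delta<h(b_k)$.
Let $e<\tau$ be least such that $h(e)$ is the first ordinal in $h[\tau]\setminus\delta$.
Then $e\in I_k$.

We claim that $e\in G_\nu$.
Let $\bar h\in G_\nu$ be the coding map of $\mathcal{N}_\delta$.
Consider the set of those $\xi<\delta$ such that $\bar h(\xi)$ is an ordinal, $\bar h(\xi)\geq\delta$, and $\bar h(\xi)$ is smaller than every ordinal $\bar h(\xi')\geq\delta$ with $\xi'<\xi$.
This set belongs to $G_\nu$.
It is finite, since $\bar h$ is decreasing on it, and it contains $e$, since $\delta$ is faithful.
The claim follows.

As $e\in I_k$ we have $e\geq\tau^-$, and so $\tau=e^\dagger\in G_\nu$.
Hence $\preceq$, $\delta_\tau$ and the sequence $((I_l,t_l):l<\tau)$ belong to $G_\nu$.
So does the finite set $\{l:e\in I_l\}$, and with it $k$.
Therefore $t=t_k\in G_\nu$, contradicting \eqref{omitted}.
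\end{proof}

We now drop the standing assumptions.
Set forcing cannot add $0^\dagger$, and $\mathfrak{r}_\kappa\leq\mathfrak{u}_\kappa$, so we obtain the following.

\begin{corollary}
In every set-generic extension of $L$ or of $L[U]$, each strongly inaccessible cardinal $\kappa$ satisfies $\mathfrak{r}_\kappa=\mathfrak{u}_\kappa=2^\kappa$.
\end{corollary}

Together with \cite{BG}, Theorem \ref{main} places the strength of $\mathfrak{r}_\kappa<2^\kappa=\kappa^{++}$ at a weakly compact cardinal between an inaccessible limit of measurables and $o(\kappa)=\kappa^{+3}$.
Section 2 makes no use of $K$.
The later sections depend on (K2), which may fail once $K$ has unboundedly many measurables below $\kappa$.

\begin{question}
Suppose that $\kappa$ is strongly inaccessible and $\mathfrak{r}_\kappa<2^\kappa$.
Must there be an inner model with a cardinal $\alpha$ such that $o(\alpha)=\alpha^{++}$?
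\end{question}

\end{document}
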